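\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\mathrm{ex}}
\newcommand\val{\mathrm{val}}
\newcommand\eps{\varepsilon}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cP{{\mathcal P}}
\newcommand\cT{{\mathcal T}}
\newcommand\Berge{\textup{Berge-}}

\title{The Tur\'an problem for families of Berge forests\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hypergraph is a Berge-$F$ if its hyperedges are obtained by enlarging the edges of the graph $F$. If $\cF$ is a finite family of forests, then an $n$-vertex $r$-uniform hypergraph containing no Berge copy of a member of $\cF$ has $O(n)$ hyperedges. Cheng, Gerbner, Hama Karim, Miao and Zhou [\textit{arXiv:2602.17946}] completed the determination of the maximum for paths, and explicit formulas are known for several other forests. In this paper, we show that the general problem has no such solution in any uniformity $r\ge 2$, including the case of graphs. The coefficient of $n$ can be irrational, and no algorithm can compute it, or even approximate it, from $\cF$. These results follow from a universality theorem: up to an explicit change of scale, every local optimization problem on graphs of bounded degree is the Tur\'an problem of a finite family of forests.
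\end{abstract}

{\noindent{\bf Keywords}: Tur\'an number, hypergraph, Berge forest, undecidability}

{\noindent{\bf AMS subject classifications:} 05C35, 05C65, 03D35}

\section{Introduction}

An \textit{$r$-graph} $\cH$ consists of a finite vertex set and a collection of $r$-element subsets of it, called hyperedges. We write $e(\cH)$ for the number of hyperedges and $d_G(v)$ for the degree of a vertex $v$ in a graph $G$. The disjoint union of $F_1$ and $F_2$ is denoted by $F_1\cup F_2$, and $tF$ consists of $t$ disjoint copies of $F$. The path with $k$ edges is $P_k$. Forbidden forests are assumed to have no isolated vertices.

For a family $\cF$ of graphs, the \textit{Tur\'an number} $\ex(n,\cF)$ is the largest number of edges in an $n$-vertex graph with no subgraph in $\cF$. The largest number of copies of $K_r$ in such a graph is denoted by $\ex(n,K_r,\cF)$. For finite $\cF$, the function $\ex(n,\cF)$ is $O(n)$ exactly when $\cF$ contains a forest. The basic result in this range is the theorem of Erd\H{o}s and Gallai \cite{EG} that $\ex(n,P_k)\le (k-1)n/2$. Gy\H{o}ri, Katona and Lemons \cite{GKL} extended it to hypergraphs, and their notion of a path was later extended to all graphs.

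\begin{defin}[Gerbner and Palmer \cite{GP}]
An $r$-graph $\cH$ contains a Berge-$F$ if $F$ can be placed on the vertices of $\cH$ so that its edges are contained in pairwise distinct hyperedges.
\end{defin}

Let $\ex_r(n,\Berge\cF)$ be the largest number of hyperedges in an $n$-vertex $r$-graph that contains no Berge-$F$ with $F\in\cF$. For $r=2$ this is $\ex(n,\cF)$. It is $O(n)$ whenever $\cF$ contains a forest, and then we put
\[
\pi_r(\cF)=\limsup_{n\to\infty}\frac{\ex_r(n,\Berge\cF)}{n}.
\]
After the work in \cite{GKL,DGMT,GLSZ}, the remaining cases for paths were settled by the following theorem.

\begin{thm}[Cheng, Gerbner, Hama Karim, Miao and Zhou \cite{CGHMZ}]\label{paths}
If $k>r\ge 3$ and $n=pk+q$ with $0\le q<k$, then $\ex_r(n,\Berge P_k)=p\binom kr+\binom qr$.
\end{thm}

The same coefficient appears for trees. The Erd\H{o}s--S\'os conjecture was recently proved by GPT-6 Astra (see Riordan and Scott \cite{RS}). Combined with a result of Gerbner, Methuku and Palmer \cite{GMP}, this gives $\pi_r(\cF)=\binom kr/k$ for every family $\cF$ of trees whose smallest member has $k\ge r+2$ edges.

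The next case is that of forests. For graphs, Bushaw and Kettle \cite{BK} and Lidick\'y, Liu and Palmer \cite{LLP} treated linear forests, star forests and some other classes. For hypergraphs, see Khormali and Palmer \cite{KP}, Zhou, Gerbner and Yuan \cite{ZGY}, and Zhao, Zhan and Lu \cite{ZZL}. The constructions in these papers typically consist of a bounded set of vertices of large degree and many copies of a small piece, and they give explicit rational coefficients. In the related setting of forbidden minors, Kapadia and Norin \cite{KN} proved that the coefficient is always rational.

It is natural to ask for a formula, or at least a method, that covers all finite families of forests. We show that there is none.

\begin{thm}\label{main}
The following hold for every $r\ge 2$.

\textbf{(i)} There is a finite family $\cF$ of forests for which $\pi_r(\cF)$ is irrational.

\textbf{(ii)} No algorithm decides, given a finite family $\cF$ of forests and a rational number $c$, whether $\pi_r(\cF)=c$.

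\textbf{(iii)} No algorithm computes, given a finite family $\cF$ of forests and a rational number $\eta>0$, a rational number within $\eta$ of $\pi_r(\cF)$.

The same statements hold for the coefficient of $n$ in $\ex(n,K_r,\cF)$.
\end{thm}

We deduce Theorem \ref{main} from a more general result, which we state in terms of permutations.

\begin{defin}
Fix integers $m\ge 3$ and $\ell\ge 1$ and a finite alphabet $\Sigma$. A \textup{system} is a nonempty finite set $\Omega$ of points, together with permutations $\sigma_1,\dots,\sigma_m$ of $\Omega$ and a symbol from $\Sigma$ at each point. A \textup{word} is a formal product of at most $\ell$ of the maps $\sigma_j^{\pm1}$. The \textup{view} of a point $x$ records the symbol at $u(x)$ for each word $u$, and whether $u(x)=u'(x)$ for each pair of words $u,u'$.

A \textup{local problem} $\Pi$ consists of $m,\ell,\Sigma$ and a rational \textup{score} for each possible view. Its \textup{value} $\val(\Pi)$ is the supremum, over all systems, of the average score of a point.
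\end{defin}

A graph of bounded degree is a union of boundedly many matchings, and a matching is an involution. Thus maximizing the average of any rational function of the neighborhoods of a fixed radius, over all graphs of a given maximum degree, is a local problem. By shifting and scaling, we may always assume that the scores are non-negative integers.

\begin{thm}\label{univ}
For every $r\ge2$ there is an algorithm that, given a local problem $\Pi$ with non-negative integer scores, outputs a finite family $\cF$ of forests and positive rationals $\alpha,\beta,\gamma$ such that
\[
\lim_{n\to\infty}\frac{\ex_r(n,\Berge\cF)}{n}=\lim_{n\to\infty}\frac{\ex(n,K_r,\cF)}{n}=\alpha-\frac{\beta}{\gamma+\val(\Pi)}.
\]
\end{thm}

Irrational Tur\'an densities are known for dense hypergraphs \cite{BT,Pi}, and inequalities between homomorphism densities are undecidable \cite{HN}. Closest to our work is the theorem of Cs\'oka \cite{Cs} that it is undecidable whether almost all neighborhoods in a large graph of bounded degree can belong to a prescribed list. Part \textbf{(ii)} of Theorem \ref{main} uses the domino problem \cite{Be}. Part \textbf{(iii)} uses the deep theorem of Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV} behind their disproof of the Aldous--Lyons conjecture.

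The difficulty in Theorem \ref{univ} is that forests cannot prescribe neighborhoods. They cannot exclude short cycles, and the densest way to avoid a family of trees is to take disjoint cliques. We get around this by allowing a bounded set $X$ of vertices of large degree, and by forbidding two forests which ensure that only vertices with at most one neighbor outside $X$ can be joined to all of $X$. Pendant leaves then become more valuable than cliques. The numbers of leaves at the other vertices can store information, and trees can read it.

Our families are large, and we do not settle the case of a single forest. They also contain no path, and this is necessary. A known theorem of Courcelle implies that every family containing a path has an eventually periodic formula, as in Theorem \ref{paths}.

\begin{prop}\label{tame}
If a finite family $\cF$ of forests contains a linear forest, then one can compute integers $n_0,p\ge1$ and $t$ such that $\ex_r(n+p,\Berge\cF)=\ex_r(n,\Berge\cF)+t$ for all $n\ge n_0$.
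\end{prop}

We prove Theorem \ref{univ} in Section \ref{secuniv}. Section \ref{secmain} contains the proofs of Theorem \ref{main} and Proposition \ref{tame}.

\section{Proof of Theorem \ref{univ}}\label{secuniv}

Taking the $r$-cliques of an $\cF$-free graph as hyperedges shows that
\begin{equation}\label{cliques}
\ex(n,K_r,\cF)\le \ex_r(n,\Berge\cF).
\end{equation}
For the other direction, let $G$ be a graph whose edges are colored red and blue. Let $g(G)$ be the number of blue copies of $K_r$ plus the number of red edges. The next lemma is due to Gerbner, Methuku and Palmer \cite{GMP} and to F\"uredi, Kostochka and Luo \cite{FKL}. We recall the proof, since we need it for families.

\begin{lemma}\label{redblue}
If an $r$-graph $\cH$ contains no Berge-$F$ with $F\in\cF$, then there is an $\cF$-free red-blue graph $G$ on the same vertex set with $e(\cH)\le g(G)$.
\end{lemma}

\begin{proof}[\bf Proof]
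Take a maximum matching between the hyperedges and the pairs they contain. The matched pairs form an $\cF$-free graph $G$. Let $\cE$ be the set of hyperedges that are unmatched or can be reached from an unmatched hyperedge by an alternating path. Color a pair blue if it is matched to a member of $\cE$, and red otherwise. By maximality, every pair inside a member of $\cE$ is matched, and then it is blue. So the members of $\cE$ are blue copies of $K_r$, and the other hyperedges are matched to distinct red edges.
\end{proof}

From now on, $\Pi$ is a local problem with scores in $\{0,1,\dots,W\}$, where $W\ge1$, and $\nu=\val(\Pi)$. We first translate $\Pi$ into a problem on labeled cubic graphs. Labeling each vertex by a description of its neighborhood is a standard device for locally checkable properties (see \cite{NS}). If $\cP$ is a set of sequences of labels, then a vertex-labeled graph is \textit{$\cP$-free} if the label sequence of none of its paths belongs to $\cP$.

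\begin{lemma}\label{cubic}
From $\Pi$ one can compute labels $1,\dots,q$ with weights $w_1,\dots,w_q\in\{0,\dots,W\}$, a finite set $\cP$ of sequences of labels, and a positive integer $P$ with the following properties. Here $w(v)$ denotes the weight of the label of $v$.

\textbf{(i)} For every $\eta>0$ there is a $\cP$-free labeled cubic graph with average weight at least $\nu-\eta$.

\textbf{(ii)} Every $\cP$-free labeled graph $G$ with maximum degree at most $3$ is triangle-free and satisfies
\[
\sum_{v\in V(G)}(w(v)-\nu)\le P\sum_{v\in V(G)}(3-d_G(v)).
\]
\end{lemma}

\begin{proof}[\bf Proof]
The \textit{encoding} of a system $\Omega$ is the following graph on $\Omega\times\mathbb Z_{2m}$. For each point $x$, the vertices $(x,1),\dots,(x,2m)$ form a cycle in this order, called the \textit{ring} of $x$. For $1\le j\le m$, we also join $(x,j)$ to $(\sigma_j(x),j+m)$. Since $m\ge3$, the encoding is a triangle-free cubic graph. We call $j$ the \textit{position} of $(x,j)$. The \textit{mark} of $(x,j)$ consists of its position and the symbol at $x$.

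Let $\rho=(m+1)(\ell+1)$ and $N=3^{2\rho+1}$. The \textit{ball} of a vertex $v$ is the graph, rooted at $v$, formed by the edges that have an end at distance less than $\rho$ from $v$. In an encoding, applying one map $\sigma_j^{\pm1}$ takes at most $m+1$ steps. Hence all the rings that are reached from the ring of $x$ by words lie at distance less than $\rho$ from $(x,j)$. So the marked ball of $(x,j)$ determines the view of $x$.

A \textit{label} is a marked ball that occurs in some encoding, with its vertices given distinct names from $\{1,\dots,N\}$. The \textit{name} and the \textit{mark} of a label are those of its root, and its weight is the score of the corresponding view. The set of labels is computable, because every such ball already occurs in a system with at most $N$ points. Indeed, we can keep the points whose rings meet the ball and extend the resulting partial injections to permutations.

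In a labeled graph, each vertex inherits a name and a mark from its label. Let $\cP$ consist of the label sequences of those paths $v_0v_1\dots v_t$ that violate one of the following rules.
\begin{itemize}
\item If $1\le t\le 2\rho$, then $v_0$ and $v_t$ have different names.
\item If $1\le t\le\rho$, then the names of $v_0,\dots,v_t$ form a path in the label of $v_0$, and the marks along that path are the marks of $v_0,\dots,v_t$.
\end{itemize}

To prove \textbf{(i)}, take the encoding of a system with average score at least $\nu-\eta$. Name its vertices greedily so that any two at distance at most $2\rho$ get different names, and label each vertex by its own ball.

To prove \textbf{(ii)}, observe that by the two rules, taking names embeds the ball of each vertex $v$ of $G$ into the label of $v$, preserving the root and the marks. In particular, $G$ is triangle-free. Call $v$ \textit{sound} if all vertices at distance less than $\rho$ from $v$ have degree $3$. Labels have maximum degree $3$, so induction on the distance from the root shows that the embedding is an isomorphism when $v$ is sound.

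Thus every sound vertex lies on a cycle of length $2m$ that corresponds to the ring of the root of its label. Let $\Omega$ be the set of these cycles, each with the symbol common to its marks. A vertex in position $j$ on such a cycle has exactly three neighbors, in positions $j-1$, $j+1$ and $j+m$. Therefore the cycles in $\Omega$ are disjoint, and for $1\le j\le m$ the edges from position $j$ to position $j+m$ define a partial injection on $\Omega$. Extend it to a permutation $\sigma_j$. If $\Omega$ is nonempty, this gives a system.

Call $v$ \textit{very sound} if all vertices at distance at most $\rho$ from $v$ are sound. In that case the view of the cycle through $v$ is the one determined by the label of $v$, so its score is $w(v)$. Since scores are non-negative, the very sound vertices have total weight at most $2m\nu|\Omega|\le\nu|V(G)|$. Every other vertex is within distance $2\rho$ of a vertex of degree less than $3$, so there are at most $N\sum_v(3-d_G(v))$ of them. Hence $P=WN$ works.
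\end{proof}

We now choose the parameters. Put
\[
J=2^{13},\qquad Q=4P+16,\qquad R=Q+W+4,\qquad M=R+W+1.
\]
For positive integers $K$ and $L\ge 2r$, let
\begin{gather*}
A=(4J-5)K,\qquad B=(4J+3)K,\qquad H=A+qM,\\
a_i=A+iM,\qquad b_i=B-iM+w_i\qquad (1\le i\le q),\\
s=L+J,\qquad \omega=\binom L{r-2},\qquad \alpha=\binom s{r-1}+\omega,\qquad \kappa=\alpha-\binom L{r-1},\\
\beta=2\kappa-\frac52\omega,\qquad \gamma=A+B-3,\qquad \eps=\frac{\beta}{\gamma+\nu},\qquad c=\alpha-\eps.
\end{gather*}
Binomial coefficients with a negative lower entry are $0$. Note that $\kappa=\omega+\sum_{j=L}^{s-1}\binom j{r-2}\ge(J+1)\omega$, so $\beta>0$.

We take $K$ large and then $L$ large, so that $R<a_i\le H<b_i-R$ and $b_i\le B$ for all $i$, and
\begin{gather}
\eps(B+1)\le\kappa,\qquad \eps(H+Q)+2\omega\le\kappa,\qquad \eps(P+1)\le\frac\omega2,\label{par1}\\
\binom L{r-3}\le\eps,\qquad \binom s{r-2}\le\frac32\omega.\label{par2}
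\end{gather}
This is possible. As $L\to\infty$, we have $\kappa/\omega\to J+1$, $\binom s{r-2}/\omega\to1$, $\binom L{r-3}/\omega\to0$ and $\eps/\omega\to(2J-\frac12)/(\gamma+\nu)$. The last limit is $(1+o(1))/(4K)$ as $K\to\infty$. So the left-hand sides of the first two inequalities in (\ref{par1}) are $(J+\frac34+o(1))\omega$, and the other inequalities are clear.

The algorithm does not know $\nu$. It searches for $K$ and $L$ such that the inequalities hold with both $0$ and $W$ in place of $\nu$, and then they hold for $\nu$. Note that (\ref{par1}) gives $\eps\le\omega/4$, and hence
\begin{equation}\label{cbig}
c\ge\binom s{r-1}+\frac34\omega.
\end{equation}

Let $\cT$ be the finite family consisting of the following trees.
\begin{itemize}
\item[(T1)] The star $S$ with $B+1$ edges.
\item[(T2)] The spider with five legs of length two.
\item[(T3)] The spider with $H$ legs of length one and two legs of length two.
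\item[(T4)] The two trees obtained from $P_1$ and from $P_2$ by attaching $H$ leaves to each end.
\item[(T5)] Each double star whose central vertices have degrees $a$ and $b$, where $2\le a\le B$, $H<b\le B$, and there is no $i$ with $a\le a_i$ and $b\le b_i$.
\item[(T6)] For each $(i_0,\dots,i_t)\in\cP$, the tree obtained from a path $u_0\dots u_t$ as follows. For every $j$, attach to $u_j$ a new vertex $u'_j$ and $a_{i_j}-R$ leaves, and attach $b_{i_j}-R$ leaves to $u_j'$.
\end{itemize}
Let $S^+$ be obtained from $S$ by attaching two new leaves to one of its leaves. We define
\[
F_0=(L+1)S^+\cup(J-1)S,\qquad F_1=(L+J/2+1)S^+,
\]
\[
\cF=\{(s+1)T:T\in\cT\}\cup\{F_0,F_1\}.
\]

\begin{lemma}\label{lower}
We have $\liminf_{n\to\infty}\ex(n,K_r,\cF)/n\ge c$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $G$ be a $\cP$-free labeled cubic graph with average weight $\bar w$, and call its vertices \textit{sites}. Attach a new vertex, called a \textit{tag}, to each site. If the site has label $i$, attach leaves to the site and to its tag until their degrees are $a_i$ and $b_i$, respectively. The resulting graph $G^*$ is triangle-free and has $(\gamma+\bar w)|V(G)|$ vertices.

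\begin{clm}
The graph $G^*$ is $\cT$-free.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Every vertex has degree at most $B$ and at most four non-leaf neighbors. This excludes (T1) and (T2). A vertex of degree more than $H$ is a tag, the only non-leaf neighbor of a tag is its site, and any two tags are at distance at least three. This excludes (T3), (T4) and (T5).

In a copy of a tree from (T6), each $u'_j$ is a tag and $u_j$ is its site. The label $i$ of this site satisfies $a_i\ge a_{i_j}-R$ and $b_i\ge b_{i_j}-R$. As $M>R+W$, this forces $i=i_j$. Then $G$ is not $\cP$-free, a contradiction.
\end{proof}

Take a clique $X$ of order $s$, a subset $X_0\subset X$ of size $L$, and as many disjoint copies of $G^*$ as fit on the other $n-s$ vertices. Join the leaves of these copies to all of $X$, and join the sites and tags to all of $X_0$.

\begin{clm}
The resulting graph is $\cF$-free.
\end{clm}

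\begin{proof}[\bf Proof of Claim]
Every copy of a tree $T\in\cT$ meets $X$, so there is no $(s+1)T$.

We show that a copy of $S^+$ that avoids $X_0$ has at least two vertices in $X$. It has at least one, since it contains $S$. Suppose that it has exactly one, say $y$. All neighbors of $y$ in the copy are leaves of copies of $G^*$, so they have degree at most two in $S^+$. The vertex of degree $B+1$ is $y$ or a neighbor of $y$, because $G^*$ has maximum degree at most $B$. Hence it is $y$. But it has a neighbor of degree three, a contradiction.

In a copy of $F_0$, each of the $s$ components would contain exactly one vertex of $X$, and one of the $L+1$ copies of $S^+$ would avoid $X_0$. In a copy of $F_1$, at least $J/2+1$ components would avoid $X_0$, and they would use $J+2$ of the $J$ vertices of $X\setminus X_0$. Both are impossible.
\end{proof}

Let us count the copies of $K_r$ that meet a given copy of $G^*$. Each of them meets it in a vertex or an edge. A leaf together with its edge contributes $\binom s{r-1}+\omega=\alpha$. A site or a tag contributes $\binom L{r-1}=\alpha-\kappa$. Each of the remaining $\frac52|V(G)|$ edges contributes $\omega$. The total is $\alpha|V(G^*)|-\beta|V(G)|$. So the lower limit is at least $\alpha-\beta/(\gamma+\bar w)$, and Lemma \ref{cubic} \textbf{(i)} completes the proof.
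\end{proof}

For the upper bound, we first show that every $\cF$-free graph has roughly the shape of this construction. The constants in $O(1)$ terms depend only on $\cF$ and $r$.

\begin{lemma}\label{clean}
Let $G$ be an $\cF$-free red-blue graph. By deleting vertices, we can decrease $g(G)$ by $O(1)$ and obtain a graph with a set $X$ of at most $s$ vertices such that the following hold for the graph $Z$ induced by the vertices outside $X$.

\textbf{(i)} $Z$ is $\cT$-free.

\textbf{(ii)} Every vertex $v$ with $d_Z(v)\ge2$ has at most $L'$ neighbors in $X$, where $L'=L$ if $|X|=s$ and $L'=L+J/2$ otherwise.
\end{lemma}

\begin{proof}[\bf Proof]
Let $D$ be the largest order of a member of $\cF$, and let $X$ be the set of vertices of degree at least $D$ in $G$. When we embed a member of $\cF$ in $G$, the leaves attached to vertices of $X$ can be chosen greedily at the end. In particular $|X|\le s$, since $G$ contains no $(s+1)S$. Deleting a vertex outside $X$ decreases $g(G)$ by $O(1)$.

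For each $T\in\cT$, delete the vertices of a maximal collection of disjoint copies of $T$ that avoid $X$. Such a collection has at most $s$ members. Now \textbf{(i)} holds, and in particular $Z$ has maximum degree at most $B$.

Suppose that more than $(L'+1)(B^2+1)$ vertices violate \textbf{(ii)}. Then we can choose $L'+1$ of them at pairwise distance at least three in $Z$. Each has more than $L'$ neighbors in $X$, so we can assign distinct neighbors in $X$ to them. We also assign two neighbors in $Z$ to each. This extends greedily to a copy of $(L'+1)S^+$ in $G$, which is $F_1$ if $|X|<s$. If $|X|=s$, we use the other $J-1$ vertices of $X$ as centers of stars and obtain $F_0$. Therefore only $O(1)$ vertices violate \textbf{(ii)}, and we delete them.
\end{proof}

\begin{lemma}\label{upper}
Every $\cF$-free red-blue graph $G$ on $n$ vertices satisfies $g(G)\le cn+O(1)$.
\end{lemma}

\begin{proof}[\bf Proof]
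Apply Lemma \ref{clean}. For a nonempty clique $Y$ of $Z$, let $f(Y)$ be the number of blue copies of $K_r$ and red edges whose set of vertices outside $X$ is exactly $Y$. It is enough to prove
\begin{equation}\label{goal}
\sum_Y f(Y)\le c|V(Z)|.
\end{equation}
If some vertex of $Y$ has at most $t$ neighbors in $X$, where $t\ge L$, then
\begin{equation}\label{fY}
f(Y)\le\binom t{r-|Y|}.
\end{equation}
Indeed, if $Y$ is a single vertex with $x$ blue edges to $X$, then $f(Y)\le\binom x{r-1}+t-x$. By convexity this is at most $\max\{t,\binom t{r-1}\}=\binom t{r-1}$. If $Y$ is a red edge, then $f(Y)=1$. In all other cases, only blue cliques are counted.

A graph with minimum degree at least $10$ contains the tree (T2). Hence every set of vertices of $Z$ can be ordered so that each of them has at most nine neighbors later in the order.

\smallskip
CASE 1. $|X|<s$. Assign to each vertex of degree at most one in $Z$ the cliques containing it. By (\ref{fY}), it receives at most $\binom{s-1}{r-1}+\binom{s-1}{r-2}=\binom s{r-1}$. Order the other vertices as above, and assign each remaining clique to its first vertex. By (\ref{par2}) and (\ref{fY}), each of these vertices receives at most
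\[
\binom{L+J/2}{r-1}+2^9\binom s{r-2}\le\binom s{r-1}-\frac J2\omega+2^{10}\omega\le\binom s{r-1}.
\]
Together with (\ref{cbig}), this proves (\ref{goal}).

\smallskip
CASE 2. $|X|=s$. An isolated vertex of $Z$ contributes at most $\binom s{r-1}\le c$. A component that is a single edge contributes at most $2\binom s{r-1}+\frac32\omega\le2c$, by (\ref{par2}) and (\ref{cbig}). So we may assume that there are no such components.

Call a vertex of $Z$ a \textit{leaf} if it has degree one, a \textit{center} if it is adjacent to a leaf, and \textit{bare} otherwise. Centers and bare vertices have at most $L$ neighbors in $X$. By (T2), each of them is adjacent to at most four centers.

Order the bare vertices as above, and assign each clique that contains a bare vertex to its first bare vertex. Such a clique contains no leaf. Hence a bare vertex receives at most
\[
\binom L{r-1}+2^{9+4}\omega=\alpha-\kappa+J\omega\le\alpha-\omega\le c.
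\]
So it remains to consider the graph $Z'$ induced by the centers and the leaves.

Let $C$ be the graph induced by the centers. It has maximum degree at most four. Let $\lambda(v)\ge1$ be the number of leaves adjacent to the center $v$, and let $k(C)$ be the number of cliques of $C$ with at least three vertices. By (\ref{fY}), a leaf together with its edge contributes at most $\alpha=c+\eps$. A center contributes at most $c+\eps-\kappa$, and an edge of $C$ at most $\omega$. A larger clique contributes at most $\binom L{r-3}\le\eps$. Thus it suffices to show that
\begin{equation}\label{excess}
\sum_{v\in V(C)}\bigl(\eps(1+\lambda(v))-\kappa\bigr)+\omega e(C)+\eps k(C)\le0.
\end{equation}

Call a center $v$ \textit{high} if $\lambda(v)\ge H$, and \textit{low} otherwise. By (T3), a high center has at most one neighbor in $C$. By (T4), no two high centers are within distance two in $C$. A high center that is isolated in $C$ has a non-positive term in (\ref{excess}), by (T1) and (\ref{par1}). Every other high center has exactly one neighbor $u$ in $C$. This neighbor is low and has no other high neighbor, and we call the high center the \textit{tag} of $u$.

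For a low center $u$, let $d(u)$ be the number of its low neighbors. Let $h(u)$ be the term of $u$ in (\ref{excess}) plus $d(u)\omega/2$. If $u$ has a tag, we also add to $h(u)$ the term of the tag, and $\omega$ for the edge to the tag. The left-hand side of (\ref{excess}) is then at most
\begin{equation}\label{shares}
\sum_{u\text{ low}}h(u)+\eps k(C).
\end{equation}

If $u$ has no tag, then $h(u)\le\eps H-\kappa+2\omega\le-\eps Q$ by (\ref{par1}). Suppose that $u$ has a tag $u'$, so that $d(u)\le3$. The degrees of $u$ and $u'$ in $Z'$ are $a=\lambda(u)+1+d(u)\ge2$ and $b=\lambda(u')+1>H$. Using $2\kappa=\eps(A+B-3+\nu)+\frac52\omega$ and (\ref{par1}), we get
\begin{align}
h(u)&=\eps(a+b-d(u))-2\kappa+\omega+d(u)\frac\omega2\notag\\
&=\eps(a+b-A-B-\nu)-(3-d(u))\Bigl(\frac\omega2-\eps\Bigr)\notag\\
&\le\eps(a+b-A-B-\nu)-\eps P(3-d(u)).\label{share}
\end{align}
Call a low center \textit{good} if it has a tag and $a+b>A+B-Q$, and \textit{bad} otherwise. We have shown that $h(u)\le-\eps Q$ for every bad center $u$.

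\begin{clm}
The good centers can be labeled so that they induce a $\cP$-free graph $G'$ of maximum degree at most $3$, and $h(u)\le\eps(w(u)-\nu)-\eps P(3-d(u))$ for every good center $u$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
A good center $u$ and its tag $u'$ have no common neighbor. So by (T1) and (T5), there is an $i$ with $a\le a_i$ and $b\le b_i$. We give $u$ the label $i$. As $a_i+b_i=A+B+w_i$, the bound on $h(u)$ follows from (\ref{share}).

Since $u$ is good, both $a_i-a$ and $b_i-b$ are less than $Q+W$. Hence $\lambda(u)\ge a-4\ge a_i-R$ and $\lambda(u')=b-1\ge b_i-R$. Distinct good centers have distinct tags, and distinct centers have disjoint sets of leaves. So a path of $G'$ with its label sequence in $\cP$ would extend to a tree from (T6), a contradiction.
\end{proof}

Let $z$ be the number of bad centers. At most $4z$ edges join good centers to bad ones. Therefore, Lemma \ref{cubic} \textbf{(ii)} gives
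\[
\sum_{u\text{ good}}h(u)\le\eps P\sum_{u\text{ good}}\bigl(d(u)-d_{G'}(u)\bigr)\le4\eps Pz.
\]
By the same lemma, $G'$ is triangle-free. High centers lie in no triangle of $C$, so every clique counted by $k(C)$ contains a bad center, and $k(C)\le16z$. Thus (\ref{shares}) is at most $\eps z(4P-Q+16)=0$. This proves (\ref{excess}) and the lemma.
\end{proof}

We can now put the two bounds together.

\begin{proof}[\bf Proof of Theorem \ref{univ}]
The family $\cF$ and the numbers $\alpha,\beta,\gamma$ were computed from $\Pi$ and $r$. By Lemma \ref{lower}, inequality (\ref{cliques}), Lemma \ref{redblue} and Lemma \ref{upper},
\[
(c-o(1))n\le\ex(n,K_r,\cF)\le\ex_r(n,\Berge\cF)\le cn+O(1),
\]
where $c=\alpha-\beta/(\gamma+\val(\Pi))$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We begin with an explicit local problem of irrational value.

\begin{lemma}\label{golden}
There is a local problem with value $\theta=(3-\sqrt5)/2$.
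\end{lemma}

\begin{proof}[\bf Proof]
Note that $\theta+\theta^{-1}=3$. We use seven permutations, namely $\tau$ and $\sigma_{i,e}$ for $i\in\{1,2,3\}$ and $e\in\{-1,1\}$. The symbol at a point $x$ says whether $x$ is a \textit{ground} point. It also specifies three signs $e_1(x),e_2(x),e_3(x)\in\{-1,1\}$ and two indices $\iota_{-1}(x),\iota_1(x)\in\{1,2,3\}$. The \textit{height} $h(x)$ is the least $j\ge0$ such that $\tau^j(x)$ is a ground point, and $h(x)=\infty$ if there is no such $j$.

A non-ground point $x$ is \textit{valid} if the following hold for each $i$, where $e=e_i(x)$ and $y=\sigma_{i,e}(x)$.
\begin{itemize}
\item[(a)] $\iota_e(y)=i$.
\item[(b)] If $h(x)=1$, then $h(y)=1+e$.
\item[(c)] If $h(x)\ge2$, then $y$ is not a ground point, $e_i(\tau(x))=e$ and $\tau(y)=\sigma_{i,e}(\tau(x))$.
\end{itemize}
The other non-ground points are \textit{invalid}. These conditions involve only words of length at most three. Ground points score $0$, valid points score $1$ and invalid points score $-5$.

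For the upper bound, consider a system with $n$ points, of which $n_0$ are ground points, $n_1=n-n_0$ are not, and $z$ are invalid. Put $\phi(j)=1-\theta^j$ for $j\ge0$, and $\phi(-1)=0$, $\phi(\infty)=1$. Let $x$ be valid, and let $i,e,y$ be as above. If $\tau^j(x)$ is valid for all $0\le j<h(x)$, then (b) and (c) give $h(y)=h(x)+e$, also when $h(x)=\infty$. Otherwise, let $j\ge1$ be the least integer such that $\tau^j(x)$ is invalid. Then (c) gives $h(y)\ge j$, so
\[
\phi(h(x))\le 1\le\phi(h(y)-e)+\theta^{j-1}.
\]
Each value of $j$ occurs for at most $z$ points $x$. Thus these errors add up to at most $3z/(1-\theta)\le5z$ over all pairs $(x,i)$. By (a), the map $(x,i)\mapsto(y,e)$ is injective on pairs with $x$ valid. Adding $3z$ for the invalid points, we obtain
\[
3\sum_x\phi(h(x))\le\sum_y\bigl(\phi(h(y)+1)+\phi(h(y)-1)\bigr)+8z.
\]
The quantity $3\phi(j)-\phi(j+1)-\phi(j-1)$ equals $1$ for $1\le j\le\infty$ and $-(1-\theta)$ for $j=0$. Hence $n_1\le(1-\theta)n_0+8z$. As $1-\theta=\theta(2-\theta)$, this gives $n_1\le\theta n+5z$. The total score is $n_1-6z\le\theta n$.

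For the lower bound, fix $N$ and define integers by $x_{N+1}=0$, $x_N=1$ and $3x_j=x_{j-1}+x_{j+1}$ for $1\le j\le N$. Explicitly, $x_j=(\theta^{j-N-1}-\theta^{N+1-j})/\sqrt5$. A \textit{column of length $j$} is a cycle of $\tau$ with $j+1$ points, exactly one of which is a ground point. Take $x_j$ columns of length $j$ for each $0\le j\le N$.

For each $1\le j\le N$, match the $3x_j$ pairs $(D,i)$, where $D$ is a column of length $j$, bijectively to the columns of lengths $j-1$ and $j+1$. Suppose that $(D,i)$ is matched to a column $D'$ of length $j+e$. We set $e_i=e$ on $D$ and $\iota_e=i$ on $D'$. For $1\le h\le j$, we let $\sigma_{i,e}$ send the point of height $h$ in $D$ to the point of height $h+e$ in $D'$. Each column plays the role of $D'$ at most once for each sign. So these choices are consistent, and each $\sigma_{i,e}$ extends to a permutation. The remaining signs and indices are arbitrary.

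All non-ground points are valid, so the average score is $\sum_j jx_j/\sum_j(j+1)x_j$. We have $x_j/x_0\le\theta^j$, and $x_j/x_0\to\theta^j$ as $N\to\infty$. Hence the average score tends to $\sum_j j\theta^j/\sum_j(j+1)\theta^j=\theta$.
\end{proof}

A \textit{Wang tile} is a unit square with colored sides. A set of Wang tiles \textit{tiles the plane} if translates of its members can be placed on all cells of $\mathbb Z^2$ so that adjacent sides have the same color.

\begin{thm}[Berger \cite{Be}]\label{berger}
No algorithm decides whether a given finite set of Wang tiles tiles the plane.
\end{thm}

The \textit{subgroup tests} of \cite{BCLV} are local problems with a one-letter alphabet and rational scores in $[0,1]$. The score of a point is the probability that its stabilizer passes a random test involving finitely many words. What is called the \textit{sofic value} of the test there is its value in our sense.

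\begin{thm}[Bowen, Chapman, Lubotzky and Vidick \cite{BCLV}, Bowen, Chapman and Vidick \cite{BCV}]\label{bclv}
No algorithm computes, given a subgroup test and a rational number $\eta>0$, a rational number within $\eta$ of its sofic value.
\end{thm}

We now have everything needed for the three parts of the main theorem. By Theorem \ref{univ}, the arguments apply equally to $\ex(n,K_r,\cF)$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
To prove \textbf{(i)}, add $5$ to the scores in Lemma \ref{golden} and apply Theorem \ref{univ}. We obtain $\pi_r(\cF)=\alpha-\beta/(\gamma+5+\theta)$, which is irrational.

To prove \textbf{(ii)}, take a nonempty finite set of Wang tiles as the alphabet. Give a point $x$ score $1$ if the following three conditions hold, and score $0$ otherwise:
\begin{itemize}
\item $\sigma_1\sigma_2(x)=\sigma_2\sigma_1(x)$;
\item the tile at $\sigma_1(x)$ fits to the right of the tile at $x$;
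\item the tile at $\sigma_2(x)$ fits above the tile at $x$.
\end{itemize}
The permutation $\sigma_3$ is not used.

We claim that the value is $1$ if and only if the tiles tile the plane. If they do, then wrapping an $N\times N$ part of a tiling into a torus gives a system with average score at least $1-2/N$. Conversely, suppose that the value is $1$, and take a system with average score more than $1-1/N^2$. By the union bound, there is a point $x$ such that $x_{i,j}=\sigma_2^j\sigma_1^i(x)$ has score $1$ for all $0\le i,j<N$. Induction on $j$ gives $\sigma_1(x_{i,j})=x_{i+1,j}$ in this range. So the tiles at the points $x_{i,j}$ tile an $N\times N$ square. Since $N$ is arbitrary, they tile the plane by compactness.

By Theorem \ref{univ}, the tiles tile the plane if and only if $\pi_r(\cF)=\alpha-\beta/(\gamma+1)$. Now \textbf{(ii)} follows from Theorem \ref{berger}.

To prove \textbf{(iii)}, multiply the scores of a subgroup test by a common denominator and apply Theorem \ref{univ}. The map $\nu\mapsto\alpha-\beta/(\gamma+\nu)$ has derivative at least $\beta/(\gamma+W)^2$ on $[0,W]$. Hence approximating $\pi_r(\cF)$ would let us approximate the sofic value, contradicting Theorem \ref{bclv}.
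\end{proof}

Finally, we deal with families that contain a linear forest. We use the semilinearity theorem of Courcelle (see \cite{CE}). It states that for every $k$ and every monadic second-order formula $\varphi(V_1,V_2)$, the pairs $(|V_1|,|V_2|)$ for which $\varphi$ holds in some graph of tree-width at most $k$ form a semilinear set, and that this set can be computed.

\begin{proof}[\bf Proof of Proposition \ref{tame}]
Some member of $\cF$ is contained in a path $P_k$. If an $r$-graph contains no Berge-$P_k$, then its incidence graph has no path with $2k+1$ edges, so it has tree-width at most $2k$. A monadic second-order formula can express that a graph with bipartition $(V_1,V_2)$ is the incidence graph of an $r$-graph containing no Berge-$F$ with $F\in\cF$. Therefore the possible pairs (number of vertices, number of hyperedges) form a computable semilinear set.

Semilinear sets are effectively closed under Boolean operations and projections. So the graph of the function $n\mapsto\ex_r(n,\Berge\cF)$ is also a computable semilinear set. It follows that, for some computable $p$ and $n_0$, the function is linear on each residue class modulo $p$ from $n_0$ on. It is non-decreasing, so all the residue classes have the same slope.
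\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} R. Baber, J. Talbot, New Tur\'an densities for 3-graphs, \textit{Electron. J. Combin.} 19(2) (2012) P22.

\bibitem{Be} R. Berger, The undecidability of the domino problem, \textit{Mem. Amer. Math. Soc.} 66 (1966).

\bibitem{BCLV} L. Bowen, M. Chapman, A. Lubotzky, T. Vidick, The Aldous--Lyons conjecture I: Subgroup tests, arXiv:2408.00110.

\bibitem{BCV} L. Bowen, M. Chapman, T. Vidick, The Aldous--Lyons conjecture II: Undecidability, arXiv:2501.00173.

\bibitem{BK} N. Bushaw, N. Kettle, Tur\'an numbers of multiple paths and equibipartite forests, \textit{Combin. Probab. Comput.} 20 (2011) 837--853.

\bibitem{CGHMZ} X. Cheng, D. Gerbner, H. Hama Karim, S. Miao, J. Zhou, The Tur\'an number of Berge paths, arXiv:2602.17946.

\bibitem{CE} B. Courcelle, J. Engelfriet, \textit{Graph Structure and Monadic Second-Order Logic}, Cambridge University Press, 2012.

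\bibitem{Cs} E. Cs\'oka, An undecidability result on limits of sparse graphs, \textit{Electron. J. Combin.} 19(2) (2012) P21.

\bibitem{DGMT} A. Davoodi, E. Gy\H{o}ri, A. Methuku, C. Tompkins, An Erd\H{o}s--Gallai type theorem for uniform hypergraphs, \textit{European J. Combin.} 69 (2018) 159--162.

\bibitem{EG} P. Erd\H{o}s, T. Gallai, On maximal paths and circuits of graphs, \textit{Acta Math. Acad. Sci. Hungar.} 10 (1959) 337--356.

\bibitem{FKL} Z. F\"uredi, A. Kostochka, R. Luo, Avoiding long Berge cycles, \textit{J. Combin. Theory Ser. B} 137 (2019) 55--64.

\bibitem{GMP} D. Gerbner, A. Methuku, C. Palmer, General lemmas for Berge--Tur\'an hypergraph problems, \textit{European J. Combin.} 86 (2020) 103082.

\bibitem{GP} D. Gerbner, C. Palmer, Extremal results for Berge hypergraphs, \textit{SIAM J. Discrete Math.} 31 (2017) 2314--2327.

\bibitem{GKL} E. Gy\H{o}ri, G.Y. Katona, N. Lemons, Hypergraph extensions of the Erd\H{o}s--Gallai theorem, \textit{European J. Combin.} 58 (2016) 238--246.

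\bibitem{GLSZ} E. Gy\H{o}ri, N. Lemons, N. Salia, O. Zamora, The structure of hypergraphs without long Berge cycles, \textit{J. Combin. Theory Ser. B} 148 (2021) 239--250.

\bibitem{HN} H. Hatami, S. Norin, Undecidability of linear inequalities in graph homomorphism densities, \textit{J. Amer. Math. Soc.} 24 (2011) 547--565.

\bibitem{KN} R. Kapadia, S. Norin, Densities of minor-closed graph classes are rational, arXiv preprint, 2020.

\bibitem{KP} O. Khormali, C. Palmer, Tur\'an numbers for hypergraph star forests, \textit{European J. Combin.} 102 (2022) 103506.

\bibitem{LLP} B. Lidick\'y, H. Liu, C. Palmer, On the Tur\'an number of forests, \textit{Electron. J. Combin.} 20(2) (2013) P62.

\bibitem{NS} M. Naor, L. Stockmeyer, What can be computed locally?, \textit{SIAM J. Comput.} 24 (1995) 1259--1277.

\bibitem{Pi} O. Pikhurko, On possible Tur\'an densities, \textit{Israel J. Math.} 201 (2014) 415--454.

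\bibitem{RS} O. Riordan, A. Scott, A short proof of the Erd\H{o}s--S\'os conjecture, arXiv:2609.15893.

\bibitem{ZZL} X. Zhao, Y. Zhan, M. Lu, Extremal results on Berge disjoint paths, arXiv:2512.23382.

\bibitem{ZGY} J. Zhou, D. Gerbner, X. Yuan, On Tur\'an problems for Berge forests, arXiv:2506.16140.

\end{thebibliography}

\end{document}
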